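\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\begin{document}
\title{Finite group actions on Milnor lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral representation of an arbitrary finite group of symmetries on the Milnor lattice of an isolated hypersurface singularity. Its genus is given by a closed formula and depends only on the homotopy types of the fixed loci in the Milnor fibre. Once the linear action is given, these homotopy types determine its isomorphism class. The formula also computes the genus of the middle cohomology of a smooth projective hypersurface, modulo the ambient classes.
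\end{abstract}

\maketitle

\section*{Introduction}
Let a finite group $G$ act linearly on $V=\C^n$ and let $f:(V,0)\to(\C,0)$ be an invariant holomorphic germ with an isolated critical point. The reduced homology of the Milnor fibre $F$ in degree $n-1$ is a $\Z G$-lattice $L(f)$, the \emph{Milnor lattice}. The rational representation $L(f)\otimes\Q$ was determined by Orlik and Solomon \cite{OS} for homogeneous $f$ and by Wall \cite{Wa} in general; see \cite{Ch} for projective hypersurfaces. If $\mu_f(H)$ is the Milnor number of the restriction of $f$ to the fixed space $V^H$ of a subgroup $H$, then the trace of $g\in G$ is $(-1)^{\codim V^g}\mu_f(\langle g\rangle)$.

The integral representation is a much finer invariant, and it has been described in special cases. Pham \cite{Ph} computed it for Fermat polynomials, and Looijenga \cite{Lo} for projective Fermat varieties. When $G$ preserves a nondegenerate quadratic form, it can be read from the invariant Morse approximations of Roberts \cite{Ro}. For the cyclic group generated by the monodromy, Hertling and Mase \cite{HM} determined it for Thom--Sebastiani sums of chain and cycle type singularities. The closest general results are modular. Yal\c{c}\i n \cite{Ya} proved that, if all the fixed sets of a $p$-group on a finite complex have reduced homology in a single degree, then the reduced mod $p$ homology is an endo-permutation module, and he computed its class in the Dade group. Gelvin and Yal\c{c}\i n \cite{GY} extended the computation of this class to finite groups. These theorems apply to $F$. The class records one indecomposable summand of the reduction of $L(f)$ modulo $p$.

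Here we treat the whole lattice, with no hypothesis on $G$, $V$ or $f$. Recall that two $\Z G$-lattices are in the same \emph{genus} if they become isomorphic over $\Z_p$ for every prime $p$. Our main result is an identity
$$[L(f)]=\lambda(V)\,\langle\mu_f\rangle$$
in the rational Grothendieck ring of genera, where equality of classes means equality of genera. The factor $\langle\mu_f\rangle$ is the virtual permutation lattice in which $H$ fixes $\mu_f(H)$ points. The factor $\lambda(V)$ is an explicit element of square one which does not depend on $f$. Taking traces gives back the character formula.

It follows that the genus of $L(f)$ depends only on the homotopy types of the fixed loci $F^H$, even if the representation $V$ is allowed to change. For groups of odd order we obtain a complete set of numerical invariants of the genus. For a given $V$, the fixed loci determine $L(f)$ up to isomorphism over $\Z$. All these statements concern the module $L(f)$, not its intersection form, and when $V$ changes we make no claim beyond the genus.

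In section 1 we show that $\Hom(L(f),L(f'))$ is a permutation lattice for any two invariant germs on $V$. This comes from applying Roberts's idea on $V\oplus\bar V$. In section 2 we deduce the formula and its consequences, using the induction theorems of Artin and Brauer. In section 3 we find which indecomposable modules of maximal vertex occur for a $p$-group, $p$ odd. Section 4 contains examples and the application to projective hypersurfaces. In the last section we pass from the genus to the isomorphism class.

\section{Symmetries and lattices}
A \emph{lattice} is a $\Z G$-module which is free of finite rank over $\Z$. Tensor products, duals and $\Hom$ are taken over $\Z$. A \emph{permutation lattice} is one of the form $\Z[S]$, where $S$ is a finite $G$-set.

\begin{defin}
A \emph{$G$-germ} on a complex representation $V$ of $G$ is an invariant holomorphic germ $f:(V,0)\to(\C,0)$ having an isolated critical point at $0$. The representation need not be faithful.
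\end{defin}

Fix an invariant hermitian metric and a small closed ball $B\subset V$ around $0$. For small $\eta>0$ put
$$F=B\cap f^{-1}(\eta),\qquad L(f)=H_n(B,F;\Z),\qquad n=\dim V.$$
By \cite{Mi}, $F$ is homotopy equivalent to a bouquet of $\mu(f)\geq1$ spheres of dimension $n-1$. We allow $V=0$, in which case $F$ is empty, $L(f)=\Z$ and $\mu(f)=1$. The following lemma is classical, see \cite{Wa}.

\begin{lemma}\label{fixed}
For any subgroup $H$, the restriction of $f$ to $V^H$ has an isolated critical point at $0$, with Milnor fibre $F^H$. If $\mu_f(H)$ denotes its Milnor number, then
\begin{equation}\label{trace}
\tr(g\,|\,L(f))=(-1)^{\codim V^g}\mu_f(\langle g\rangle).
\end{equation}
\end{lemma}
\begin{proof}
At a point of $V^H$ the linear form $df$ is $H$-invariant, so it is zero as soon as it vanishes on $V^H$. This gives the first assertion. The Lefschetz number of $g$ on $(B,F)$ is the Euler characteristic of $(B^g,F^g)$, which gives the second.
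\end{proof}

Since $\mu_f(H)\geq1$, knowing the homotopy type of $F^H$ amounts to knowing $\dim V^H$ and $\mu_f(H)$.

If $f'$ is a $G$-germ on $V'$, we write $f\oplus f'$ for the $G$-germ $f(x)+f'(y)$ on $V\oplus V'$. We write $\bar V$ for $V$ with the opposite complex structure. The function $\bar f(x)=\overline{f(x)}$ is a $G$-germ on $\bar V$.

\begin{lemma}\label{ts}
The following hold, with isomorphisms of $\Z G$-lattices:
\begin{enumerate}[a)]
\item $L(f\oplus f')\cong L(f)\otimes L(f')$ and $\mu_{f\oplus f'}=\mu_f\,\mu_{f'}$;
\item $L(\bar f)=L(f)$ and $\mu_{\bar f}=\mu_f$;
\item $L(f)^*\cong L(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B_+=B\cap\{\re f>0\}$. The inclusion $F\subset B_+$ is equivariant and is a homotopy equivalence. The theorem of Sebastiani and Thom \cite{ST}, in the form proved in \cite{Ma}, says that for small balls the inclusion
$$(B\times B',\{\re(f\oplus f')>0\})\subset(B,B_+)\times(B',B'_+)$$
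induces an isomorphism in homology. This inclusion and the K\"unneth isomorphism are equivariant. The same theorem on $V^H\oplus V'^H$ gives the equality in a).

Since $\eta$ is real, $f$ and $\bar f$ define the same pair of $G$-spaces $(B,F)$. This proves b).

The page $\partial B\cap\{f>0\}$ of the Milnor open book is also homotopy equivalent to $B_+$ by inclusion. Its Seifert form is unimodular \cite[\S2]{AGV}. The form is invariant, because $G$ preserves the orientation of $\partial B$, the page and its coorientation. This proves c).
\end{proof}

Let $\varphi$ be a conjugation invariant function on the subgroups of a subgroup $K\leq G$. For $H\leq G$ we set
$$(\Ind_K^G\varphi)(H)=\sum_{gK\in(G/K)^H}\varphi(g^{-1}Hg).$$
This operation is transitive. If $\varphi$ counts the fixed points on a $K$-set $S$, then $\Ind_K^G\varphi$ counts those on $G\times_KS$.

\begin{lemma}\label{split}
Let $u$ be an invariant holomorphic function near $B$ and put $f_t=f+tu$, with $t$ sufficiently small. Let $\Sigma$ be the set of critical points of $f_t$ in $B$. For $x\in\Sigma$ with stabilizer $G_x$, let $f_{t,x}$ be the $G_x$-germ $v\mapsto f_t(x+v)-f_t(x)$ on $V$. Then
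$$L(f)\cong\bigoplus_{x\in\Sigma/G}\Ind_{G_x}^GL(f_{t,x}),\qquad
\mu_f=\sum_{x\in\Sigma/G}\Ind_{G_x}^G\mu_{f_{t,x}}.$$
\end{lemma}
\begin{proof}
We follow the usual proof of the additivity of vanishing homology \cite[Appendix]{Br}. Let $D$ be the disc of radius $\eta$ and put $E_t=B\cap f_t^{-1}(D)$, $F_t=B\cap f_t^{-1}(\eta)$. For small $t$, the fibres over $D$ are transverse to $\partial B$ and the critical values are interior to $D$. Hence the pairs $(E_t,F_t)$ form a trivial family. As $E_0$ is contractible, $H_n(E_t,F_t)\cong L(f)$.

Join $\eta$ to each of the distinct critical values by an arc. Choose the arcs disjoint except at $\eta$, and horizontal to the right of each critical value near their ends. Retracting $E_t$ onto the preimage of the arcs and applying excision, we get
$$H_n(E_t,F_t)\cong\bigoplus_{x\in\Sigma}L(f_{t,x}).$$
The trivializations and the retraction come from lifts of vector fields on the base. Averaging the lifts over $G$ makes them equivariant. All the points of an orbit have the same critical value, so they use the same arc. Thus $G$ permutes the summands as it permutes $\Sigma$, and $G_x$ acts on $L(f_{t,x})$ in the natural way. This is the first formula.

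The critical points of $f_t$ restricted to $B^H$ are those of $\Sigma\cap V^H$, as in Lemma \ref{fixed}. The second formula is therefore the conservation of the Milnor number on $V^H$.
\end{proof}

We call $V$ \emph{orthogonal} if it has an invariant nondegenerate quadratic form. Its determinant then takes the values $\pm1$, and we regard $\det V$ as a lattice of rank one. The next statement is the integral version of a result of Roberts \cite{Ro}.

\begin{pro}\label{orth}
If $f$ is a $G$-germ on an orthogonal representation $V$, there is a finite $G$-set $S$ such that $L(f)\cong\det V\otimes\Z[S]$ and $|S^H|=\mu_f(H)$ for all $H$.
\end{pro}
\begin{proof}
We use induction on $\mu(f)$, for all groups at once. Suppose $\mu(f)=1$. The Hessian is invariant and nondegenerate, so it is nondegenerate on each $V^H$, and $\mu_f=1$. The eigenvalues of $g$ different from $\pm1$ come in inverse pairs, hence $(-1)^{\codim V^g}=\det g$. By \eqref{trace} we can take $S$ to be a point.

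Suppose $\mu(f)>1$ and let $q$ be an invariant nondegenerate quadratic form. For small $t\neq0$, the function $f_t=f+tq$ has a nondegenerate critical point at $0$. So all its critical points have Milnor number smaller than $\mu(f)$. By induction each $f_{t,x}$ gives a $G_x$-set $S_x$. By Lemma \ref{split}, the disjoint union of the sets $G\times_{G_x}S_x$, for $x\in\Sigma/G$, has the required properties.
\end{proof}

On a representation which is not orthogonal no $G$-germ is Morse, so this argument does not apply to a single germ. It does apply to pairs.

\begin{theorem}\label{hom}
Let $f,f'$ be $G$-germs on the same representation $V$. There is a finite $G$-set $S$ such that
$$\Hom(L(f),L(f'))\cong L(f)\otimes L(f')\cong\Z[S]$$
and $|S^H|=\mu_f(H)\mu_{f'}(H)$ for all $H\leq G$. In particular $\End(L(f))$ is a permutation lattice.
\end{theorem}
\begin{proof}
The hermitian product is a nondegenerate invariant bilinear pairing between $V$ and $\bar V$. Hence $V\oplus\bar V$ is orthogonal, and its determinant is trivial. Apply Proposition \ref{orth} to $f\oplus\bar f'$ and use Lemma \ref{ts}.
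\end{proof}

\begin{exa}\label{pham}
Let $C_N\subset\C^*$ be the group of $N$-th roots of unity, $N\geq2$. We say that a representation $W=\C^w$ is \emph{$N$-monomial} if $G$ acts through the group $C_N\wr S_w$ of monomial matrices with nonzero entries in $C_N$. Then $x_1^N+\dots+x_w^N$ is a $G$-germ. Its restriction to $W^H$ is homogeneous of degree $N$, so it has Milnor number $(N-1)^{\dim W^H}$.

By \cite{Ph}, the Milnor fibre $\{\sum x_i^N=1\}$ has as a deformation retract the invariant subset where all the $x_i^N$ are real and nonnegative. This subset is the join of $w$ copies of $C_N$. Thus the Milnor lattice is
$$P(W)=I^{\otimes w},$$
where $I$ is the augmentation ideal of $\Z C_N$. The group $C_N^w$ acts factor by factor, and $S_w$ acts by permuting the factors, twisted by the sign.
\end{exa}

\section{The fixed loci}
For a lattice $M$ we put $M_p=M\otimes\Z_p$. Let $A(G)$ be the Grothendieck ring of genera of lattices, under direct sum and tensor product, tensored with $\Q$. Define $A_p(G)$ in the same way from $\Z_pG$-lattices. By the Krull--Schmidt theorem, two $\Z_pG$-lattices have the same class in $A_p(G)$ only if they are isomorphic. Hence $[M]=[M']$ in $A(G)$ if and only if $M$ and $M'$ are in the same genus.

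Counting fixed points identifies the rational Burnside ring of $G$ with the ring of conjugation invariant $\Q$-valued functions on the set of subgroups. So there is a ring homomorphism $\varphi\mapsto\langle\varphi\rangle$ from this ring to $A(G)$ which sends $H\mapsto|S^H|$ to $[\Z[S]]$. By \cite{Gl} it is given by
\begin{equation}\label{gluck}
\langle\varphi\rangle=\frac1{|G|}\sum_{K\leq H\leq G}|K|\,\mathfrak m(K,H)\,\varphi(H)\,[\Z[G/K]],
\end{equation}
where $\mathfrak m$ is the M\"obius function of the poset of subgroups. If $\varphi$ vanishes nowhere, then $\langle\varphi\rangle$ is invertible.

A subgroup is \emph{$p$-hypoelementary} if it has a normal $p$-subgroup with cyclic quotient. Let $R(G)$ be the complex representation ring. We will use three classical theorems, see \cite[\S\S15, 81]{CR}.
\begin{enumerate}[$\bullet$]
\item (Brauer) The group $R(G)$ is generated by the representations induced from one-dimensional characters of subgroups. These are $N$-monomial for any multiple $N\geq2$ of $|G|$.
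\item (Artin) If $\theta$ is a character with rational values, then $|G|\theta$ is an integral combination of the characters $\Ind_C^G1$, with $C$ cyclic.
\item (Conlon) Two finite $G$-sets satisfy $\Z_p[S]\cong\Z_p[S']$ if and only if $|S^H|=|S'^H|$ for all $p$-hypoelementary subgroups $H$.
\end{enumerate}

\begin{theorem}\label{main}
There is a unique homomorphism $\lambda$ from the additive group $R(G)$ to the group of units of $A(G)$ such that
$$[L(f)]=\lambda(V)\,\langle\mu_f\rangle$$
for every $G$-germ $f$ on every representation $V$. Moreover:
\begin{enumerate}[a)]
\item $\lambda(V)^2=1$;
\item $\lambda(V)=[\det V]$ if $V$ is orthogonal;
\item $\lambda(W)=[P(W)]\,\langle H\mapsto(N-1)^{-\dim W^H}\rangle$ if $W$ is $N$-monomial;
\item $\lambda$ takes the same value on Galois conjugate representations.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\mu_f$ is positive, we can define $\lambda_f=[L(f)]\langle\mu_f\rangle^{-1}$. Theorem \ref{hom} says that $\lambda_f\lambda_{f'}=1$ for any two $G$-germs on $V$. Taking $f'=f$ we get $\lambda_f^2=1$, and then $\lambda_{f'}=\lambda_f$. Call this element $\lambda(V)$.

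By Lemma \ref{ts}, the representations which carry a $G$-germ form a submonoid of $R(G)$, on which $\lambda(V\oplus V')=\lambda(V)\lambda(V')$. This submonoid generates $R(G)$ by Example \ref{pham} and Brauer's theorem. Hence $\lambda$ extends uniquely to $R(G)$, and a) holds. Statement b) follows from Proposition \ref{orth}, applied to an invariant nondegenerate quadratic form. Statement c) follows from Example \ref{pham}.

It is enough to check d) on an $N$-monomial representation $W$. A Galois conjugate $W'$ is obtained by raising the matrix entries to a power $k$ prime to $N$. The map $\zeta\mapsto\zeta^k$ on each copy of $C_N$ gives an automorphism of the join $C_N*\dots*C_N$ which carries one action of $G$ to the other. So $P(W)\cong P(W')$. Since also $\dim W^H=\dim W'^H$ for all $H$, we conclude by c).
\end{proof}

\begin{cor}\label{formula}
For every $V$ there is an $N$-monomial representation $W$, for some $N$, with $\lambda(W)=\lambda(V)$. For any such $W$ and any $G$-germ $f$ on $V$,
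$$[L(f)]=\frac1{|G|}\sum_{K\leq H\leq G}|K|\,\mathfrak m(K,H)\,
\frac{\mu_f(H)}{(N-1)^{\dim W^H}}\,\bigl[\Ind_K^GP(W)\bigr].$$
\end{cor}
\begin{proof}
Write $V=\sum a_iW_i$ by Brauer's theorem, and let $W$ be the sum of the $W_i$ with $a_i$ odd. Then $\lambda(W)=\lambda(V)$ by a). The formula follows from c), from \eqref{gluck} and from the isomorphism $P(W)\otimes\Z[G/K]\cong\Ind_K^GP(W)$.
\end{proof}

We now show that $\lambda(V)$ can also be read from the fixed loci. For each Galois orbit $O$ of irreducible representations choose a member $V_O$. Let $a_O(V)$ be the number of irreducible summands of $V$ lying in $O$, counted with multiplicity. Then
\begin{equation}\label{orbits}
\lambda(V)=\prod_O\lambda(V_O)^{a_O(V)},\qquad \dim V^H=\sum_Oa_O(V)\dim V_O^H.
\end{equation}
The sum of the characters in $O$ has rational values, and its scalar product with $V$ is $a_O(V)$. By Artin's theorem and Frobenius reciprocity there are integers $b_{O,C}$, independent of $V$, such that
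\begin{equation}\label{artin}
|G|\,a_O(V)=\sum_{C\ \mathrm{cyclic}}b_{O,C}\dim V^C.
\end{equation}

\begin{theorem}\label{loci}
Let $f,f'$ be $G$-germs on representations $V,V'$. Assume one of the following:
\begin{enumerate}[a)]
\item $\codim V^g=\codim V'^g$ for all $g\in G$;
\item $|G|$ is odd and $\codim V^g\equiv\codim V'^g\pmod 2$ for all $g\in G$.
\end{enumerate}
Then $L(f)_p\cong L(f')_p$ if and only if $\mu_f(H)=\mu_{f'}(H)$ for all $p$-hypoelementary subgroups $H$.

In particular, if two $G$-germs have homotopy equivalent fixed loci $F^H$ and $F'^H$ for every subgroup $H$, then their Milnor lattices are in the same genus.
\end{theorem}
\begin{proof}
We first prove that $\lambda(V)=\lambda(V')$. Adding trivial summands changes neither $\lambda$ nor the codimensions, so we can assume $\dim V=\dim V'$. By \eqref{artin}, the integers $a_O(V)$ and $a_O(V')$ are equal in case a) and congruent modulo $2$ in case b). The claim follows from \eqref{orbits}, since $\lambda(V_O)^2=1$.

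Suppose that $\mu_f-\mu_{f'}$ vanishes on the $p$-hypoelementary subgroups. A positive multiple of this function has the form $H\mapsto|S^H|-|S'^H|$. By Conlon's theorem, $\langle\mu_f\rangle$ and $\langle\mu_{f'}\rangle$ have the same image in $A_p(G)$. Theorem \ref{main} gives $L(f)_p\cong L(f')_p$.

Conversely, if $L(f)_p\cong L(f')_p$, their tensor squares are isomorphic. By Theorem \ref{hom} and Conlon's theorem, $\mu_f(H)^2=\mu_{f'}(H)^2$ for $p$-hypoelementary $H$.

Finally, homotopy equivalences $F^H\simeq F'^H$ give $\dim V^H=\dim V'^H$ and $\mu_f(H)=\mu_{f'}(H)$ for all $H$.
\end{proof}

\begin{cor}\label{odd}
Let $|G|$ be odd and let $f,f'$ be any two $G$-germs. Then $L(f)_p\cong L(f')_p$ if and only if $L(f)$ and $L(f')$ have the same character and $\mu_f=\mu_{f'}$ on the $p$-hypoelementary subgroups.
\end{cor}
\begin{proof}
By \eqref{trace}, the sign of the trace of $g$ gives the parity of $\codim V^g$. Now apply case b) of Theorem \ref{loci}.
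\end{proof}

\section{Existence}
In this section $G$ is a nontrivial $p$-group, $p$ is odd, and $k$ is an algebraically closed field of characteristic $p$. We show that Theorem \ref{hom} and self-duality are the only restrictions on the summands of $L(f)\otimes k$ with vertex $G$.

We recall some facts from \cite{Da}. A $kG$-module $M$ is an \emph{endo-permutation module} if $\End_k(M)$ is a permutation module. It has an indecomposable summand with vertex $G$ exactly when $\End_k(M)$ has a trivial summand. That summand of $M$ is then unique up to isomorphism and is called the \emph{cap}. Caps form the \emph{Dade group} $D(G)$, with sum induced by the tensor product and inverse given by the dual. If the cap is trivial, then $M$ is a permutation module. Carlson and Th\'evenaz \cite[\S13]{CT} proved that the torsion subgroup of $D(G)$ is $(\Z/2\Z)^s$, where $s$ is the number of conjugacy classes of nontrivial cyclic subgroups of $G$.

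The modules used below are geometric versions of the tensor induced generators of Bouc and Th\'evenaz \cite{BT}. Their classes could also be computed by the method of \cite{Ya}.

\begin{pro}\label{dade}
An indecomposable $kG$-module with vertex $G$ is a summand of $L(f)\otimes k$ for some $G$-germ $f$ if and only if it is a self-dual endo-permutation module.
\end{pro}
\begin{proof}
By Theorem \ref{hom} and Lemma \ref{ts}, $L(f)\otimes k$ is a self-dual endo-permutation module. It has a cap because $\mu_f(G)>0$. The cap is self-dual, so its class has order at most $2$. It remains to realize all $2^s$ such classes.

There are $s$ Galois orbits of nontrivial irreducible representations. Choose representatives $W_1,\dots,W_s$. Since $G$ is a $p$-group, they are $N$-monomial with $N=|G|$. For $T\subset\{1,\dots,s\}$ put $W_T=\bigoplus_{i\in T}W_i$. By Lemma \ref{ts}, sending $T$ to the cap of $P(W_T)\otimes k$ defines a homomorphism $(\Z/2\Z)^s\to D(G)$. We prove that it is injective.

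If $T$ is in the kernel, then $P(W_T)\otimes k\cong k[Y]$ for a $G$-set $Y$. A permutation module of a $p$-group in characteristic $p$ determines the underlying $G$-set. Comparing $k[Y\times Y]$ with Theorem \ref{hom}, we get
$$|Y^H|=(N-1)^{\dim W_T^H}\equiv(-1)^{\dim W_T^H}\pmod p$$
for all $H$. On the other hand $|Y^H|\equiv|Y|\equiv|Y^G|=1\pmod p$, because $W_T^G=0$. Hence all the $\dim W_T^H$ are even. By \eqref{artin} all the $a_O(W_T)$ are even, so $T$ is empty.
\end{proof}

\section{Examples and projective hypersurfaces}

\begin{exa}
Let $G=(\Z/p\Z)^2$, with subgroups $K_0,\dots,K_p$ of order $p$. Let $\epsilon_j\in\{0,1\}$ be the parity of $\dim V^{K_j}-\dim V^G$, and let $I_j$ be the augmentation ideal of $\Z[G/K_j]$. By \eqref{orbits} we can take for $W$ a sum of characters, one with kernel $K_j$ for each $j$ with $\epsilon_j=1$, and $N=p$.

Let $M_j$ be the trivial $\Z K_j$-lattice $\Z$ if $\codim V^{K_j}$ is even, and the augmentation ideal of $\Z K_j$ otherwise. The tensor square of this ideal is the sum of $\Z$ and a free module. So, up to free summands, $P(W)$ restricts on $K_j$ to $(p-1)^{\epsilon_j}$ copies of $M_j$. Corollary \ref{formula} becomes
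$$[L(f)]=\mu_f(G)\Bigl[\bigotimes_{\epsilon_j=1}I_j\Bigr]
+\sum_{j=0}^p\frac{\mu_f(K_j)-(p-1)^{\epsilon_j}\mu_f(G)}{p}\,[\Ind_{K_j}^GM_j]+r\,[\Z G],$$
where $r$ is determined by the rank.
\end{exa}

\begin{exa}
Let $G=PSL_2(\mathbb F_7)$ and let $V$ be an irreducible representation of dimension $3$. It is neither monomial nor orthogonal. Let $\psi$ be a character of a subgroup of order $7$ which occurs in $V$. The induced representation $W=\Ind\psi$ is the sum of $V$ and of the irreducible representations of dimensions $6,7,8$. These three are orthogonal with trivial determinant. Hence Corollary \ref{formula} applies to every invariant isolated singularity in $\C^3$, with this $W$ and $N=7$.
\end{exa}

\begin{exa}
Corollary \ref{odd} fails for groups of even order. Let $G\subset SL_2(\C)$ be the quaternion group of order $8$, generated by $(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(y,-x)$. On $V=\C^2$ and $V'=V\oplus V$ consider
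$$f=xy(x^8-y^8),\qquad f'=x^4+y^4+z^4+w^4.$$
Both have Milnor number $81$, and $V^H=V'^H=0$ for $H\neq1$. So $\mu_f=\mu_{f'}$ and the characters agree. By Lemma \ref{ts} and Theorem \ref{hom}, $L(f')\cong\Z\oplus(\Z G)^{10}$, whose Tate cohomology group $\hat H^0$ is $\Z/8\Z$.

The Milnor fibre of $f$ is a connected surface with boundary on which $G$ acts freely. Retracting the quotient onto a graph gives an exact sequence $0\to L(f)\to E_1\to E_0\to\Z\to0$ with $E_0,E_1$ free over $\Z G$. Hence $\hat H^0(G,L(f))\cong\hat H^{-2}(G,\Z)\cong(\Z/2\Z)^2$, and $L(f)_2\not\cong L(f')_2$.
\end{exa}

Now let $X=\{f=0\}\subset\PP(V)$ be a smooth hypersurface of degree $d\geq2$ and dimension $m\geq1$. Let $G\subset PGL(V)$ be any finite group preserving $X$, and put
$$H(X)=\mathrm{coker}\bigl(H^m(\PP(V),\Z)\to H^m(X,\Z)\bigr).$$
This is $H^m(X,\Z)$ for odd $m$, and the dual of the primitive lattice for even $m$. Let $\Gamma\subset GL(V)$ be the group of the lifts of elements of $G$ which fix $f$. It is a central extension of $G$ by $C_d$, and $f$ is a $\Gamma$-germ. For $K\leq\Gamma$ we denote by $\bar K$ its image in $G$.

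\begin{theorem}\label{proj}
Let $W$ be an $N$-monomial representation of $\Gamma$ with $\lambda(W)=\lambda(V)$. Then in $A(G)$
$$[H(X)]=\frac1{|\Gamma|}\sum_{K\leq H\leq\Gamma}|K|\,\mathfrak m(K,H)\,
\frac{(d-1)^{\dim V^H}}{(N-1)^{\dim W^H}}\,\bigl[\Ind_{\bar K}^GP(W)^{K\cap C_d}\bigr].$$
The genus of $H(X)$ depends only on the extension $\Gamma$ and on the function $g\mapsto\dim V^g$ on $\Gamma$. If $p\nmid d$, then $\End_{\Z_p}(H(X)_p)$ is a direct summand of a permutation $\Z_pG$-lattice.
\end{theorem}
\begin{proof}
Put $U=\PP(V)\setminus X$. The restriction $H^{m+1}(\PP(V),\Z)\to H^{m+1}(X,\Z)$ is injective. So the exact sequence of the pair and Poincar\'e duality give equivariant isomorphisms
$$H(X)\cong H^{m+1}_c(U,\Z)\cong H_{m+1}(U,\Z).$$
Since $f$ is homogeneous, $L(f)=H_{m+1}(f^{-1}(1),\Z)$, and $U$ is the quotient of $f^{-1}(1)$ by the free action of $C_d$. Being smooth and affine, $U$ has the homotopy type of a complex of dimension $m+1$. The transfer identifies the chains of this complex with the invariant chains of its covering, and in the top degree homology is the group of cycles. The transfer is natural, so we obtain an isomorphism of $\Z G$-lattices
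$$H(X)\cong L(f)^{C_d}.$$

Taking $C_d$-invariants is additive and commutes with $\otimes\Z_p$, so it defines a linear map $A(\Gamma)\to A(G)$. It sends $\Ind_K^\Gamma M$ to $\Ind_{\bar K}^GM^{K\cap C_d}$. Since $\mu_f(H)=(d-1)^{\dim V^H}$, the formula follows from Corollary \ref{formula}.

By \eqref{artin} and \eqref{orbits}, the numbers $\dim V^g$ determine $\lambda(V)$ and all the $\dim V^H$. This gives the second statement.

If $p\nmid d$, then $H(X)_p$ is a summand of $L(f)_p$. By Theorem \ref{hom}, its endomorphism lattice is a summand of some $\Z_p[S]$. As $C_d$ acts trivially on this summand, it is a summand of $\Z_p[S]^{C_d}\cong\Z_p[S/C_d]$.
\end{proof}

In the simplest case the theorem takes a form familiar from Smith theory.

\begin{cor}
Let $G=\langle\sigma\rangle$ have prime order $p\nmid d$, let $I$ be the augmentation ideal of $\Z_pG$, and put $\tau=(-1)^m(\chi(X^\sigma)-m-1)$. Then $H(X)_p$ is the direct sum of a free module and of $\Z_p^{\,\tau}$ if $\tau\geq0$, or of $I^{\oplus(-\tau)}$ if $\tau<0$.
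\end{cor}
\begin{proof}
The indecomposable $\Z_pG$-lattices are $\Z_p$, $I$ and $\Z_pG$ \cite[\S34]{CR}, on which $\sigma$ has traces $1,-1,0$. If both $\Z_p$ and $I$ occurred, then $I$ would be a summand of a permutation lattice, by Theorem \ref{proj}. This is impossible, since $H^1(G,I)\neq0$ while $H^1$ vanishes on permutation lattices. By the Lefschetz formula, the trace of $\sigma$ on $H(X)$ is $\tau$.
\end{proof}

\section{The isomorphism class}
We now keep the representation $V$ fixed. A $G$-germ on $V$ will be called \emph{minimal} if no $G$-germ on $V$ has smaller Milnor number. We split an arbitrary germ into minimal ones, as in the equivariant Morsifications of \cite{Ro} and \cite{Dam}.

\begin{lemma}\label{min}
Let $f,f'$ be $G$-germs on $V$, with $f'$ minimal. Then $f_t=(1-t)f+tf'$ is a minimal $G$-germ for all but finitely many $t\in\C$. If $f$ is also minimal, then $L(f)\cong L(f')$ and $\mu_f=\mu_{f'}$.
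\end{lemma}
\begin{proof}
Put $\nu=\mu(f')$. Let $(\mathcal O,\mathfrak n)$ be the local ring of $V$ at $0$ and let $J_t$ be the Jacobian ideal of $f_t$. By Nakayama's lemma, $\dim\mathcal O/J_t\leq\nu$ is equivalent to $\dim\mathcal O/(J_t+\mathfrak n^{\nu+1})\leq\nu$. This is a lower bound on the rank of a matrix depending polynomially on $t$, and it holds for $t=1$. So the set $T$ of the $t$ for which $f_t$ is a minimal $G$-germ has finite complement.

If $t\in T$ and $t'$ is close to $t$, the critical point $0$ of $f_{t'}$ already has Milnor number $\nu$. Hence there is no other one nearby. By Lemma \ref{split}, the isomorphism class of $L(f_t)$ and the function $\mu_{f_t}$ are locally constant on the connected set $T$.
\end{proof}

\begin{theorem}\label{iso}
Let $f$ be a $G$-germ on $V$. Let $K$ run over representatives of the conjugacy classes of subgroups, and choose a minimal $K$-germ $f_K$ on $V$ for each of them. There are unique integers $m_K$ such that $\mu_f=\sum_Km_K\Ind_K^G\mu_{f_K}$. They are nonnegative and
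$$L(f)\cong\bigoplus_K\bigl(\Ind_K^GL(f_K)\bigr)^{\oplus m_K}.$$
In particular, two $G$-germs on $V$ with $\mu_f=\mu_{f'}$ have isomorphic Milnor lattices over $\Z G$.
\end{theorem}
\begin{proof}
Minimal $K$-germs exist because $f$ is a $K$-germ. By Lemma \ref{min}, the induced lattices and functions in the statement do not depend on the choices.

We prove that both decompositions hold, with the same nonnegative integers, by induction on $\mu(f)$ and for all groups at once. For small $t\neq0$, the function $f_t=f+t(f_G-f)$ is a minimal $G$-germ at $0$, by Lemma \ref{min}. Its other critical points $x$, if any, have Milnor number smaller than $\mu(f)$, so the induction hypothesis applies to the $G_x$-germs $f_{t,x}$. We conclude by Lemma \ref{split} and the transitivity of induction.

The function $\Ind_K^G\mu_{f_K}$ is positive at $K$, and it vanishes at $H$ unless $H$ is conjugate to a subgroup of $K$. These functions are therefore linearly independent, so $\mu_f$ determines the integers $m_K$.
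\end{proof}

\end{document}
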